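\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\SND}{\textsc{Survivable Network Design}}

\title{Survivable Network Design with Arbitrary Requirements:\\ Faster Exact Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SND{} we seek a cheapest subgraph of an undirected $n$-vertex graph that has a prescribed number $r_{uv}\le r$ of edge-disjoint paths between every two vertices $u,v$. Enumerating edge sets solves the problem in time $2^{\cO(rn\log n)}$. Agrawal, Misra, Panolan and Saurabh (2017) reduced this to $2^{\cO(rn)}$ when all requirements are equal. We give two deterministic algorithms for arbitrary requirements and arbitrary nonnegative costs. The first takes time $2^{\cO(rn)}$, so the general problem is single-exponential for every fixed $r$. The second takes time $2^{\cO(n\log^4(nr))}$. On simple graphs this is $2^{\cO(n\log^4 n)}$ whatever the requirements, while the previous worst-case bound was $2^{\cO(n^2)}$ even for equal requirements. Both algorithms use Gomory--Hu trees to reduce the problem to rooted ones, and both use arc-disjoint out-trees to bound the number of partial solutions that must be kept.
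\end{abstract}

\section{Introduction}\label{sec:intro}

Given a graph with edge costs and a set of terminals, the \textsc{Steiner Tree} problem asks for a cheapest subgraph that connects the terminals. This NP-hard problem has long been a test case for exact algorithms. The dynamic program of Dreyfus and Wagner~\cite{DW} solves it, and with a small addition also \textsc{Steiner Forest}, in time $\cO^*(2^{\cO(n)})$ on $n$-vertex graphs.\footnote{We write $\cO^*$ to hide factors polynomial in the length of the input.}

A forest does not tolerate the failure of an edge. Asking for several disjoint paths leads to the following central problem of network design.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\SND{} (SNDP)\\[2pt]
\emph{Input:} An undirected multigraph $G=(V,E)$, costs $c\colon E\to\mathbb{Q}_{\ge0}$, and an integer requirement $r_{uv}\ge 0$ for every pair of distinct vertices.\\[2pt]
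\emph{Problem:} Find a cheapest set $F\subseteq E$ such that $(V,F)$ has $r_{uv}$ edge-disjoint $u$--$v$ paths for every pair $u,v$, or report that none exists.
\end{minipage}}
\end{center}

Throughout, $n=|V|$ and $r=\max_{u,v} r_{uv}$. The problem includes edge-connectivity augmentation (give the existing edges cost zero) and the variant in which edges may be bought repeatedly (supply $r$ copies of each edge). Jain~\cite{Jain} gave a $2$-approximation. Much less is known about exact solutions. Some optimal solution has at most $rn$ edges~\cite{NI}, so enumeration takes time $\cO^*(2^{\cO(rn\log n)})$. Feldmann, Mukherjee and van Leeuwen~\cite{FML} obtained time $\cO^*(2^{\cO(s\log s)})$ for solutions with $s$ edges, which is no better in terms of $n$ and $r$.

Agrawal, Misra, Panolan and Saurabh~\cite{AMPS} achieved time $\cO^*(2^{\cO(rn)})$ in the \emph{uniform} case, where $r_{uv}=r$ for all pairs. Their result leaves two questions open. Can the general problem be solved in single-exponential time when the requirements are bounded? And must the exponent grow linearly with $r$? For $r=\Theta(n)$ their bound is $2^{\Theta(n^2)}$, the cost of trying all subgraphs of a simple graph. To our knowledge, neither question has been answered since.

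Our starting point is the work of Einarson, Gutin, Jansen, Majumdar and Wahlstr\"om~\cite{EGJMW} on \textsc{$p$-Edge-Connected Vertex Cover}. Building on~\cite{AMPS}, they certify edge connectivity by arc-disjoint out-branchings in the bidirected graph. They search for these branchings with representative sets while the vertex set of the solution is still being chosen. Separately, their approximation algorithm arranges pairwise connectivities in a laminar family obtained from a Gomory--Hu tree. We combine these two tools.

\paragraph{Our results.}
Our first theorem answers the first question affirmatively.

\begin{restatable}{theorem}{ThmSingle}\label{thm:single}
\SND{} can be solved deterministically in time $\cO^*(2^{\cO(rn)})$.
\end{restatable}

Out-branchings certify connectivity from one root, which is not enough for general requirements. We show that feasibility can be verified by one rooted condition for each piece of a Gomory--Hu tree of the solution, in a graph where the neighboring subtrees are contracted. This gives a recurrence over vertex subsets. We cannot afford to guess the subtrees, since there are $n^{\Theta(n)}$ ways to partition the vertices. We therefore choose them inside the representative-set computation, and simulate the contraction of a subtree by virtual arcs.

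Our second theorem answers the second question: a polylogarithmic dependence on $r$ suffices.

\begin{restatable}{theorem}{ThmPolylog}\label{thm:polylog}
\SND{} can be solved deterministically in time $\cO^*(2^{\cO(n\log^2 n\,\log(r+1)\log(nr))})$, and hence in time $\cO^*(2^{\cO(n\log^4(nr))})$.
\end{restatable}

A feasible instance on a simple graph has $r<n$, so the bound becomes $\cO^*(2^{\cO(n\log^4n)})$. This is new also for the minimum-cost $r$-edge-connected spanning subgraph problem. For that problem Theorem~\ref{thm:polylog} improves on~\cite{AMPS} whenever $r=\omega(\log^3n\log\log n)$.

The proof uses the same recurrence. It cannot use the same matroid, whose rank is of order $rn$. Instead we show that the contribution of a partial solution to a given feasible solution has a \emph{certificate} of $\cO(n\log^4(nr))$ bits. Every edge set that satisfies the certificate can take the place of the partial solution. It then suffices to keep one cheapest partial solution per certificate. The out-branchings appear only in the analysis, where $\cO(\log n)$ of them locate all nearly tight cuts of a given size.

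\paragraph{Related Work.}
Faster exact algorithms exist for special cases with small requirements. Jabal Ameli, Koana, Nederlof and Wang~\cite{AKNW} solve the unweighted $2$-edge-connected spanning subgraph problem in time $\cO^*(2^n)$. Building on recent subexponential algorithms for satisfiability, Hajiaghayi and Mittal~\cite{HM} solve weighted \textsc{Steiner Tree}, and \textsc{Steiner Forest} with a bounded number of terminal groups, in time $2^{o(n)}$ for costs of bounded bit length. We use neither result. Parameterizations by the number of deleted or added edges are studied in~\cite{BJetal,KT}.

Several ingredients of our certificates come from polynomial-time cut algorithms. Abboud, Krauthgamer and Trabelsi~\cite{AKT20} verify a Gomory--Hu tree nondeterministically using packings of out-trees, with a witness of size near-linear in the number of \emph{edges}. Locating cuts with a few trees goes back to Karger~\cite{Karger}. Cen et al.~\cite{Cen} combine out-branchings with a centroid decomposition, and Abboud et al.~\cite{AKLPST} use trees on the terminals only. Our way of dividing the non-terminals follows the isolating cuts technique~\cite{LP,AKT21}. Rubinstein, Schramm and Weinberg~\cite{RSW} use a sparsifier to restrict attention to near-minimum cuts. Lemma~\ref{lem:nearmin}(ii) is in the spirit of Bencz\'ur's description of such cuts~\cite{Benczur}. Finally, obtaining representative sets from a rectangle cover of a compatibility matrix is a known principle; see~\cite{FLPS,Nederlof}. Our contribution there is a small cover for rooted connectivity.

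\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we rely on. Section~\ref{sec:rec} develops the recurrence. Theorem~\ref{thm:single} is proved in Section~\ref{sec:single} and Theorem~\ref{thm:polylog} in Section~\ref{sec:polylog}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and Graph Theory}

We write $[k]=\{1,\dots,k\}$ and $z(Y)=\sum_{v\in Y}z(v)$. Logarithms are binary, and the maximum of the empty set is $0$. Multigraphs have no loops. For multigraphs $A,B$ on the same vertices, $A+B$ is their edge-disjoint union. The set of edges of $G$ with both ends in $X$ is $E[X]$.

For a multigraph $H$, let $d_H(Y)$ be the number of edges with exactly one end in $Y$, and let $\lambda_H(u,v)$ be the maximum number of edge-disjoint $u$--$v$ paths. Recall that $\lambda_H(u,w)\ge\min\{\lambda_H(u,v),\lambda_H(v,w)\}$. The function $d=d_H$ satisfies
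\begin{align}
d(Y)+d(Z)&\ge d(Y\cap Z)+d(Y\cup Z),\label{eq:sub}\\
d(Y)+d(Z)&\ge d(Y\setminus Z)+d(Z\setminus Y),\label{eq:posi}\\
\sum_{i=1}^3 d(W_i)&\ge d(W_1\cap W_2\cap W_3)+\sum_{i=1}^3 d\Big(W_i\setminus\bigcup_{j\ne i}W_j\Big).\label{eq:three}
\end{align}
Each of these standard inequalities is checked one edge at a time. A set function satisfying~\eqref{eq:sub} is \emph{submodular}, and its negative is \emph{supermodular}.

Let $x$ be a root vertex of $H$, and let $\ell$ give every other vertex a \emph{demand} in $\{0,\dots,r\}$. Put $\lmax(Z)=\max_{v\in Z}\ell(v)$. We call $H$ \emph{$\ell$-connected} if $\lambda_H(x,v)\ge\ell(v)$ for all $v\ne x$. By Menger's theorem, this means that $d_H(Z)\ge\lmax(Z)$ whenever $x\notin Z$.

For an instance of SNDP, put $R(Y)=\max\{r_{uv}: u\in Y,\ v\in V\setminus Y\}$. An edge set $F$ is feasible if and only if $d_{(V,F)}(Y)\ge R(Y)$ for all $Y\subseteq V$. We assume $n\ge2$ and $r\ge1$. Among parallel edges only the $r$ cheapest are needed, so we also assume $|E|\le r\binom n2$.

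\subsection{Cuts and Out-Trees}

An \emph{out-tree} is a rooted tree whose arcs point away from the root. The digraph $\overleftrightarrow{H}$ is obtained from $H$ by replacing every edge by its two orientations.

\begin{proposition}[Gomory and Hu~\cite{GH}]\label{prop:gh}
For every multigraph $H$ there is a tree $Q$ on $V(H)$ such that, for every edge $uv$ of $Q$, the vertex set $X$ of either component of $Q-uv$ satisfies $d_H(X)=\lambda_H(u,v)$.
\end{proposition}

\begin{proposition}[Bang-Jensen, Frank and Jackson~\cite{BFJ}]\label{prop:bfj}
Let $H$ be a multigraph, $x\in V(H)$ and $k\ge1$. Then $\overleftrightarrow{H}$ has $k$ arc-disjoint out-trees rooted at $x$ such that every vertex $v\ne x$ lies in at least $\min\{k,\lambda_H(x,v)\}$ of them.
\end{proposition}

This is proved in~\cite{BFJ} for a class of digraphs that includes all those in which in-degrees equal out-degrees. If $H$ is $k$-edge-connected, the trees are spanning. That case follows from Edmonds' branching theorem~\cite{Edmonds} and is the one used in~\cite{AMPS,EGJMW}.

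\begin{proposition}[Lov\'asz~\cite{Lovasz}]\label{prop:split}
Let $H$ be a multigraph with all degrees even, and let $W\subseteq V(H)$. There is a multigraph $J$ on $W$ such that $\lambda_J(u,v)=\lambda_H(u,v)$ for all distinct $u,v\in W$, and $d_J(Z\cap W)\le d_H(Z)$ for all $Z\subseteq V(H)$.
\end{proposition}

The graph $J$ arises by completely splitting off the vertices outside $W$. The last inequality holds because splitting off never enlarges a cut.

\begin{proposition}[Karger and Stein~\cite{KS}]\label{prop:count}
For fixed $\alpha\ge1$, a connected multigraph on $q$ vertices has $q^{\cO(1)}$ cuts whose size is at most $\alpha$ times the minimum.
\end{proposition}

\begin{proposition}[Bencz\'ur and Karger~\cite{BK}]\label{prop:sparse}
For fixed $\delta>0$ and every multigraph $A$ on $q$ vertices, there is a simple graph $S$ on the same vertices, with $\cO(q\log q)$ edges and nonnegative edge weights, whose weighted cut function satisfies $(1-\delta)d_A\le d_S\le d_A$.
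\end{proposition}

\begin{proposition}[Frank~\cite{Frank}]\label{prop:sandwich}
Let $f,g\colon 2^D\to\mathbb{Z}$, where $f$ is submodular, $g$ is supermodular, $g\le f$ and $f(\emptyset)=g(\emptyset)=0$. Then some $z\colon D\to\mathbb{Z}$ satisfies $g(Y)\le z(Y)\le f(Y)$ for all $Y\subseteq D$.
\end{proposition}

\subsection{Matroids}

The independent sets of a \emph{graphic matroid} are the forests of a multigraph. Graphic matroids and their direct sums are represented over $\mathbb{F}_2$ by incidence matrices. A set $Y$ \emph{extends} a set $I$ if the two are disjoint and $I\cup Y$ is independent.

\begin{proposition}[Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS}]\label{prop:rep}
Let $\cM$ be a matroid of rank $\rho$, represented over $\mathbb{F}_2$, and let $\cF$ be a family of independent sets of equal size with nonnegative weights. In time $\cO^*(2^{\cO(\rho)})$ one can compute a subfamily of at most $2^\rho$ sets with the following property. Whenever $Y$ extends some $I\in\cF$, it extends a set of the subfamily whose weight is at most that of $I$.
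\end{proposition}

We use this result in the following form.

\begin{lemma}\label{lem:select}
Let $\cM$ be as in Proposition~\ref{prop:rep}. Suppose we are given groups of \emph{options} and a target $t\in\mathbb{Z}_{\ge0}^q$. Each option has a nonnegative cost, a vector in $\mathbb{Z}_{\ge0}^q$ and a set of elements of $\cM$, and options from different groups have disjoint sets. In time $\cO^*\big(2^{\cO(\rho)}\prod_i(t_i+1)\big)$ we can find a cheapest selection of one option per group whose vectors sum to $t$ and whose sets have an independent union, if there is one.
\end{lemma}

\begin{proof}
Process the groups in order. For every vector $a\le t$ and every $p\le\rho$, store partial selections with vector sum $a$ and with an independent union of size $p$. To process a group, extend every stored selection by every option. In each entry $(a,p)$, keep a cheapest selection for each union, and then apply Proposition~\ref{prop:rep}.

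Suppose that the initial part of an optimal selection is generated but discarded. The union of the remaining sets of that selection extends the union of a stored partial selection with the same vector sum and no larger cost. By induction, the initial part of some optimal selection is stored after every step.
\end{proof}

\section{Reduction to Rooted Problems}\label{sec:rec}

In this section we derive the recurrence on which both algorithms are based. A state describes one side of a small cut of the solution. It records how many edges leave that side at each vertex, but not where they go.

\begin{definition}
A \emph{state} is a triple $\sigma=(X,x,b)$ with $x\in X\subseteq V$, $b\colon X\to\mathbb{Z}_{\ge0}$ and $R(X)\le b(X)<r$. For $F\subseteq E[X]$, let $H_\sigma(F)$ be the multigraph on $X$ and a new vertex $\omega$ that consists of $F$ and, for each $v\in X$, of $b(v)$ \emph{boundary edges} $v\omega$. The set $F$ is \emph{good} for $\sigma$ if the cut function $d$ of $H_\sigma(F)$ satisfies
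\begin{enumerate}[({G}1)]
\item $d(Y)\ge R(Y)$ for all $Y\subseteq X$, and
\item $d(Y)\ge b(X)$ for all $Y$ with $x\in Y\subseteq X$.
\end{enumerate}
\end{definition}

There are at most $n(2r)^n$ states. Fix $x_0\in V$ and let $\sigma_0=(V,x_0,0)$. The good sets for $\sigma_0$ are exactly the feasible solutions.

\begin{definition}
A \emph{split} of $\sigma=(X,x,b)$ consists of a set $M\subseteq E[X]$ and a possibly empty list of states $\sigma_j=(X_j,x_j,b_j)$, called its \emph{children}. The sets $X_j$ are pairwise disjoint subsets of $X\setminus\{x\}$, and $K=X\setminus\bigcup_jX_j$ is the \emph{core}. We require the following.
\begin{enumerate}[(S1)]
\item For every $j$, no edge of $M$ has both ends in $X_j$, and every $v\in X_j$ has degree $b_j(v)$ in $H_\sigma(M)$.
\item The multigraph obtained from $H_\sigma(M)$ by contracting each $X_j$ is $\ell$-connected with root $x$, where
\[
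\ell(v)=r\ \text{ for } v\in K\setminus\{x\},\qquad \ell(X_j)=b_j(X_j),\qquad \ell(\omega)=b(X).
\]
\end{enumerate}
By induction on $|X|$, define the \emph{cost} of a split as $c(M)+\sum_j\val(\sigma_j)$, and $\val(\sigma)$ as the minimum cost of a split of $\sigma$. If there is no split, then $\val(\sigma)=\infty$.
\end{definition}

\begin{lemma}\label{lem:sound}
Consider a split of $\sigma$, and let $F_j$ be good for $\sigma_j$ for every $j$. Then $F=M\cup\bigcup_jF_j$ is good for $\sigma$.
\end{lemma}

\begin{proof}
Let $d$ be the cut function of $H_\sigma(F)$. By (S1), on subsets of $X_j$ it agrees with the cut function of $H_{\sigma_j}(F_j)$. In particular, $d(X_j)=b_j(X_j)$.

Let $Z\subseteq X\cup\{\omega\}$ with $x\notin Z$. If $x_j\in Z$, then $d(Z\cap X_j)\ge d(X_j)$ by (G2) for $\sigma_j$, and~\eqref{eq:sub} gives $d(Z\cup X_j)\le d(Z)$. If $x_j\notin Z$, then $d(X_j\setminus Z)\ge d(X_j)$, and~\eqref{eq:posi} gives $d(Z\setminus X_j)\le d(Z)$. Making the appropriate replacement for each $j$ in turn, we reach a cut of the contracted graph of size at most $d(Z)$. Hence (S2) implies
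\begin{equation}\label{eq:local}
d(Z)\ge r\ \text{ if } Z\cap K\ne\emptyset,\qquad d(Z)\ge d(X_j)\ \text{ if } x_j\in Z,\qquad d(Z)\ge b(X)\ \text{ if } \omega\in Z.
\end{equation}
The last statement, applied to $Z=(X\cup\{\omega\})\setminus Y$, is (G2).

For (G1), let $Y\subseteq X$, $u\in Y$ and $v\in V\setminus Y$. We show that $d(Y)\ge r_{uv}$. Put $v'=v$ if $v\in X$, and $v'=\omega$ otherwise. Let $Z$ be whichever of $Y$ and $(X\cup\{\omega\})\setminus Y$ avoids $x$. Then $d(Z)=d(Y)$, and $Z$ contains exactly one of $u$ and $v'$, which we call $a$.
\begin{itemize}
\item If $a\in K$, then $d(Z)\ge r\ge r_{uv}$.
\item If $a=\omega$, then $u\in X$ and $v\notin X$, so $d(Z)\ge b(X)\ge R(X)\ge r_{uv}$.
\item If $a\in X_j$, then~\eqref{eq:local} applied to $Z\cup X_j$ gives $d(Z\cup X_j)\ge d(X_j)$. By~\eqref{eq:sub}, $d(Z)\ge d(Z\cap X_j)$. The set $Z\cap X_j$ contains exactly one of $u$ and $v$, so $d(Z\cap X_j)\ge r_{uv}$ by (G1) for $\sigma_j$.\qedhere
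\end{itemize}
\end{proof}

\begin{lemma}\label{lem:rec}
The value $\val(\sigma_0)$ is the minimum cost of a feasible solution, and it is $\infty$ if there is none.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound} and induction, every state $\sigma$ with a finite value has a good set of cost $\val(\sigma)$. It remains to show that $\val(\sigma_0)\le c(F^*)$ for every feasible $F^*$.

Let $H=(V,F^*)$. Take the tree $Q$ of Proposition~\ref{prop:gh} for $H$ and root it at $x_0$. Call an edge $uv$ of $Q$ \emph{light} if $\lambda_H(u,v)<r$. Let $x$ be $x_0$ or the lower end of a light edge. Let $X$ be the vertex set of the subtree of $Q$ rooted at $x$, and for $v\in X$ let $b(v)$ count the edges of $F^*$ from $v$ to $V\setminus X$. Then $R(X)\le d_H(X)=b(X)<r$, so $\sigma_x=(X,x,b)$ is a state. We prove $\val(\sigma_x)\le c(F^*\cap E[X])$ by induction on $|X|$.

Let $K$ consist of the vertices that can be reached from $x$ in $Q$ without using a light edge. Let $x_1,x_2,\dots$ be the lower ends of the light edges whose upper end is in $K$. Take the states $\sigma_{x_j}$ as children, and let $M$ consist of the edges of $F^*\cap E[X]$ that lie in no $E[X_j]$. Condition (S1) holds by construction.

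Following paths in $Q$, we get $\lambda_H(x,v)\ge r$ for $v\in K\setminus\{x\}$, and $\lambda_H(x,x_j)\ge d_H(X_j)=b_j(X_j)$. If $x\ne x_0$, its parent $y$ lies outside $X$ and $\lambda_H(x,y)=b(X)$. If $x=x_0$, then $\omega$ has demand $0$. The graph in (S2) arises from $H$ by contracting the sets $X_j$ and $V\setminus X$, and contraction does not lower these connectivities. So (S2) holds. By induction, this split costs at most $c(F^*\cap E[X])$.
\end{proof}

We process the states in order of increasing $|X|$. By Lemmas~\ref{lem:sound} and~\ref{lem:rec}, to find an optimal solution it suffices to compute a cheapest split of a state when the values of all smaller states are known.

\section{A Single-Exponential Algorithm}\label{sec:single}

Fix a state $\sigma=(X,x,b)$. We certify (S2) by $r$ out-trees. We guess the vertex sets of these trees, but not the children of the split.

A \emph{profile} consists of a set $K$ with $x\in K\subseteq X$, a function $\beta\colon X\setminus K\to\{0,\dots,r-1\}$, and sets $V_1,\dots,V_r$ with $K\subseteq V_i\subseteq X\cup\{\omega\}$. We require that $\omega$ lies in at least $b(X)$ of the sets $V_i$. There are $2^{\cO(rn)}$ profiles. For a given profile we build $r$ digraphs, called \emph{layers}, where layer $i$ has vertex set $V_i$. There are two kinds of groups of options.

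\begin{itemize}
\item Every edge $e$ of $H_\sigma(E[X])$ has a group. An option in it \emph{takes} $e$ at cost $c(e)$, where boundary edges cost $0$. For each of the two orientations of $e$, the option either discards it or places it in one layer that contains both ends of $e$. Unless $e$ is a boundary edge, the group also has an empty option of cost $0$.
\item Every $y\in X\setminus K$ has a group, which contains an empty option of cost $0$. Each of its other options \emph{chooses} a set $C$ with $y\in C\subseteq X\setminus K$, subject to three conditions: $(C,y,\beta|_C)$ is a state of finite value, each $V_i$ contains $C$ or is disjoint from it, and at least $\beta(C)$ of the sets $V_i$ contain $C$. For every $i$ with $C\subseteq V_i$, the option also names a vertex $t_i\in C$ and places in layer $i$ the \emph{virtual arcs} $(t_i,v)$ for $v\in C\setminus\{t_i\}$. It costs $\val(C,y,\beta|_C)$.
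\end{itemize}

A selection of one option per group is \emph{valid} if the following hold.
\begin{enumerate}[(V1)]
\item Every $v\in X\setminus K$ lies in exactly one chosen set and is incident with exactly $\beta(v)$ taken edges.
\item In every layer, $x$ has in-degree $0$ and all other vertices have in-degree $1$.
\item Every layer, viewed as an undirected multigraph, is a forest.
\end{enumerate}
Conditions (V2) and (V3) together say that layer $i$ is an out-tree rooted at $x$ that spans $V_i$.

\begin{lemma}\label{lem:valid}
Every valid selection yields a split of $\sigma$ of the same cost. Conversely, every split of finite cost arises in this way for some profile.
\end{lemma}

\begin{proof}
Given a valid selection, let $M$ be the set of taken edges other than boundary edges, and let the children be the states of the chosen sets. The costs agree. Let $Z$ be a set of vertices of the contracted graph with $x\notin Z$, and let $a\in Z$. The original vertices represented by $a$ lie in at least $\ell(a)$ layers, and each of these layers has an arc entering $Z$. Such an arc is not virtual, because virtual arcs stay inside a chosen set. An edge has at most one orientation that enters $Z$, and this orientation lies in at most one layer. So at least $\ell(a)$ taken edges leave $Z$, which proves (S2).

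In particular, at least $\beta(C)$ taken edges leave each chosen set $C$. By (V1), the degrees in $C$ sum to exactly $\beta(C)$. Hence no taken edge lies inside $C$, and (S1) holds.

Conversely, consider a split of finite cost with core $K$, and put $\beta=b_j$ on $X_j$. Apply Proposition~\ref{prop:bfj} with $k=r$ to the contracted graph, and let $V_i$ be the set of original vertices represented in the $i$th out-tree. By (S2) this defines a profile. Take the edges of $H_\sigma(M)$, and place the arcs of the $i$th tree in layer $i$, with their original ends. In the group of $x_j$ choose $X_j$, with $t_i$ the head of the arc by which the $i$th tree enters $X_j$. In all other groups use the empty option. Layer $i$ is then the $i$th tree with each contracted vertex expanded to an out-star, so the selection is valid.
\end{proof}

\ThmSingle*

\begin{proof}
For every state and every profile we apply Lemma~\ref{lem:select}. The matroid is the direct sum of $r$ graphic matroids on the vertex set $X\cup\{\omega\}$, one per layer. Each of them has a separate element for every group and every ordered pair of distinct vertices. The set of an option consists of the arcs it places, so independence expresses (V3). The rank is at most $rn$.

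Conditions (V1) and (V2) prescribe a vector sum. The target has at most $n$ coordinates with values up to $r-1$, and at most $n+r(n+1)$ further coordinates with values $0$ or $1$. Thus $\prod_i(t_i+1)=2^{\cO(rn)}$. There are $\cO(rn^2)$ groups, each with $\cO(r^2+2^nn^r)=2^{\cO(rn)}$ options. The numbers of states and profiles are also $2^{\cO(rn)}$. By Lemma~\ref{lem:valid}, we find a cheapest split of every state within the stated time.
\end{proof}

\section{An Algorithm for Large Requirements}\label{sec:polylog}

We can now afford to enumerate the children of a split. What remains is to find a cheapest edge set that has prescribed degrees and makes a given contracted graph $\ell$-connected. We first describe the near-minimum cuts of a graph, then construct the certificates, and finally give the algorithm.

\subsection{Near-Minimum Cuts}

\begin{lemma}\label{lem:nearmin}
Let $k\ge1$, and let $J$ be a $k$-edge-connected multigraph on $T\cup\{x\}$, where $x\notin T$ and $1\le|T|\le n$. Let $\cY$ be the family of nonempty sets $Y\subseteq T$ with $d_J(Y)\le\frac98k$.
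\begin{enumerate}[(i)]
\item There are $\cO(\log n)$ trees on $T\cup\{x\}$ such that every $Y\in\cY$ induces a connected subgraph in at least one of them.
\item For every $y\in T$, the set $T$ can be partitioned into two sequences such that every $Y\in\cY$ containing $y$ meets each sequence in a prefix. Sequences and prefixes may be empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{prop:bfj}, $\overleftrightarrow{J}$ has $k$ arc-disjoint spanning out-trees rooted at $x$. Let $Y\in\cY$. Every tree has an arc entering $Y$, and there are at most $\frac98k$ such arcs in total. So at least $\frac78k$ of the trees have exactly one. In such a tree $Y$ is connected, since every component induced by $Y$ is entered by an arc from outside $Y$.

By averaging, for every subfamily of $\cY$ there is a tree in which at least $\frac78$ of its members are connected. We choose such trees repeatedly for the members that remain. By Proposition~\ref{prop:count}, $|\cY|=n^{\cO(1)}$, so $\cO(\log n)$ rounds suffice.

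(ii) For $u,v\in T$, write $u\preceq v$ if every member of $\cY$ that contains $y$ and $v$ also contains $u$. This is a preorder. Suppose that $v_1,v_2,v_3$ are pairwise incomparable. For $i\ne j$, choose $Y_{ij}\in\cY$ that contains $y$ and $v_i$ but not $v_j$. For $\{i,j,j'\}=\{1,2,3\}$, put $W_i=Y_{ij}\cap Y_{ij'}$. The set $Y_{ij}\cup Y_{ij'}$ is nonempty and avoids $x$, so~\eqref{eq:sub} gives
\[
d_J(W_i)\le\tfrac98k+\tfrac98k-k=\tfrac54k.
\]
The four sets on the right side of~\eqref{eq:three} avoid $x$ and contain $y,v_1,v_2,v_3$, respectively. Hence $\frac{15}4k\ge4k$, a contradiction. By Dilworth's theorem, $T$ splits into two chains of $\preceq$. Listing each chain in increasing order gives the two sequences.
\end{proof}

\subsection{Certificates}

In this subsection $N$ is a set of at most $n+1$ vertices, with a root $x$ and demands $\ell\colon N\setminus\{x\}\to\{0,\dots,r\}$. All multigraphs $A,A',B$ have vertex set $N$. Put $\Lambda=rn^2$.

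\begin{definition}
A \emph{test} is a triple $(C,D,z)$, where $C,D\subseteq N\setminus\{x\}$ are disjoint and not both empty, and $z\colon D\to\{-\Lambda,\dots,\Lambda\}$. Its \emph{size} is $|C|+|D|$. A multigraph $A$ \emph{passes} the test if
\[
d_A(C\cup Y)-d_A(C)\ge z(Y)\qquad\text{for all } Y\subseteq D.
\]
A \emph{certificate} consists of
\begin{itemize}
\item a graph $S$ on $N$ with at most $\gamma n\log n$ edges, whose weights are multiples of $1/(40n^2)$ in $[0,\Lambda]$, and
\item a list of tests of total size at most $\gamma n\log^2n\log(r+1)$.
\end{itemize}
Here $\gamma$ is a sufficiently large absolute constant. A multigraph $A$ \emph{satisfies} the certificate if $d_A\ge d_S$ and $A$ passes all its tests.
\end{definition}

Each edge of $S$, and each occurrence of a vertex in a test, can be encoded with $\cO(\log(nr))$ bits. The number of certificates is therefore at most
\begin{equation}\label{eq:number}
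\Phi=2^{\cO(n\log^2n\,\log(r+1)\log(nr))}.
\end{equation}
Whether $A$ satisfies a certificate can be decided in time $\cO^*(2^n)$ by trying all sets.

The next lemma shows that a single test preserves a supermodular lower bound on a whole family of cuts.

\begin{lemma}\label{lem:test}
Let $A+B$ have at most $\Lambda$ edges, and let $C,D\subseteq N\setminus\{x\}$ be disjoint and not both empty. Let $\varphi\colon2^D\to\mathbb{Z}_{\ge0}$ be supermodular, and suppose that
\begin{equation}\label{eq:test}
d_{A+B}(C\cup Y)-d_{A+B}(C)\ge\varphi(Y)\qquad\text{for all } Y\subseteq D.
\end{equation}
Then $A$ passes a test $(C,D,z)$ such that~\eqref{eq:test} holds for $A'+B$ whenever $A'$ passes this test.
\end{lemma}

\begin{proof}
Note that~\eqref{eq:test} forces $\varphi(\emptyset)=0$. Apply Proposition~\ref{prop:sandwich} to
\[
f(Y)=d_A(C\cup Y)-d_A(C)\qquad\text{and}\qquad g(Y)=\varphi(Y)-d_B(C\cup Y)+d_B(C).
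\]
The resulting $z$ satisfies $-\Lambda\le g(\{v\})\le z(v)\le f(\{v\})\le\Lambda$, so $(C,D,z)$ is a test. Since $z\le f$, the graph $A$ passes it. If $A'$ passes it, then $d_{A'}(C\cup Y)-d_{A'}(C)\ge g(Y)$ for all $Y\subseteq D$, which is~\eqref{eq:test} for $A'+B$.
\end{proof}

We come to the main lemma. It only asserts that a certificate exists, and the algorithm will not carry out the construction in its proof.

\begin{lemma}\label{lem:cert}
Suppose that $A+B$ is $\ell$-connected and has at most $\Lambda$ edges. Then $A$ satisfies a certificate such that $A'+B$ is $\ell$-connected for every $A'$ that satisfies it.
\end{lemma}

\begin{proof}
Write $h=d_{A+B}$.

\medskip\noindent\emph{The graph $S$.}
Apply Proposition~\ref{prop:sparse} to $A$ with $\delta=1/40$, and round the weights down to multiples of $1/(40n^2)$. A simple graph on $N$ has at most $n^2$ edges, so rounding lowers each cut by at most $1/40$. Since $d_A$ is integral, the resulting graph $S$ satisfies
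\begin{equation}\label{eq:S}
\tfrac{19}{20}\,d_A\le d_S\le d_A.
\end{equation}
In particular, its weights are at most $\Lambda$.

\medskip\noindent\emph{Scales and trees.}
A \emph{scale} is an integer $\tau\le r$ of the form $\lceil(21/20)^i\rceil$ with $i\in\mathbb{Z}_{\ge0}$. There are $\cO(\log(r+1))$ scales, and every integer in $[r]$ lies in $[\tau,\frac{21}{20}\tau)$ for some scale $\tau$.

Fix a scale $\tau$ for which $T=\{v\in N\setminus\{x\}:\ell(v)\ge\tau\}$ is nonempty. Double every edge of $A+B$ and apply Proposition~\ref{prop:split} with $W=T\cup\{x\}$. We obtain a multigraph $J$ with $\lambda_J(x,v)\ge2\tau$ for all $v\in T$. So $J$ is $2\tau$-edge-connected, and
\begin{equation}\label{eq:J}
d_J(Z\cap T)\le2h(Z)\qquad\text{for all } Z\subseteq N\setminus\{x\}.
\end{equation}
Apply Lemma~\ref{lem:nearmin} to $J$ with $k=2\tau$. For each tree $Q$ from part~(i), we create tests by the following recursion.

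\medskip\noindent\emph{The tests.}
A node of the recursion is a set $U\subseteq N\setminus\{x\}$ for which $P=U\cap T$ is nonempty. The first node is $N\setminus\{x\}$. At a node $U$, choose $y\in P$ and a partition $P\setminus\{y\}=P_1\cup P_2$ such that $|P_1|,|P_2|\le\frac23|P|$ and no edge of $Q$ joins $P_1$ to $P_2$. This is possible because $Q[P]$ is a forest. We create tests of two types.
\begin{enumerate}[(a)]
\item For each of the two sequences $(v_1,v_2,\dots)$ that Lemma~\ref{lem:nearmin}(ii) gives for $y$, define
\[
\varphi(Z)=\max\{\ell(v_i): v_1,\dots,v_i\in Z\}\qquad\text{for } Z\subseteq U.
\]
This is a nondecreasing function of the length of the longest prefix contained in $Z$. Hence $\varphi(Z\cap Z')=\min\{\varphi(Z),\varphi(Z')\}$ and $\varphi(Z\cup Z')\ge\max\{\varphi(Z),\varphi(Z')\}$, so $\varphi$ is supermodular. Moreover, $\varphi\le\lmax\le h$ on subsets of $U$. We create the test of Lemma~\ref{lem:test} for $C=\emptyset$, $D=U$ and $\varphi$.
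\item For each $i\in\{1,2\}$ with $P_i\ne\emptyset$, let $\cW_i=\{W\subseteq U: W\cap T=P_i\}$, and let $U_i$ be an inclusion-wise minimal minimizer of $h$ over $\cW_i$. We create the test of Lemma~\ref{lem:test} for $C=U_i$, $D=U\setminus(U_i\cup T)$ and $\varphi=0$. Its hypothesis holds by the choice of $U_i$. We then recurse on $U_i$.
\end{enumerate}

If both $U_1$ and $U_2$ are defined, they are disjoint. Indeed, $U_1\setminus U_2\in\cW_1$ and $U_2\setminus U_1\in\cW_2$. By~\eqref{eq:posi} both of these sets are minimizers, so minimality gives $U_1\cap U_2=\emptyset$. Thus the nodes at any one depth are pairwise disjoint. A node $U$ creates at most four tests, each of size at most $|U|$, and the recursion has depth $\cO(\log n)$. The total size for one tree is therefore $\cO(n\log n)$. Over all trees and scales it is $\cO(n\log^2n\log(r+1))$. So $S$ and these tests form a certificate, and $A$ satisfies it.

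\medskip\noindent\emph{Correctness.}
Let $A'$ satisfy the certificate, and write $h'=d_{A'+B}$. Suppose for a contradiction that $h'(Z)<\lmax(Z)$ for some $Z\subseteq N\setminus\{x\}$. Choose a scale $\tau$ with $\tau\le\lmax(Z)<\frac{21}{20}\tau$, and let $T$, $J$ and $\cY$ belong to this scale. The set $Y=Z\cap T$ is nonempty, and $\lmax(Y)=\lmax(Z)$. By~\eqref{eq:S} we have $h'\ge\frac{19}{20}h$, so~\eqref{eq:J} gives
\[
d_J(Y)\le2h(Z)\le2\cdot\tfrac{20}{19}\,h'(Z)<\tfrac{21}{19}\cdot2\tau<\tfrac98\cdot2\tau.
\]
Thus $Y\in\cY$, and $Y$ is connected in one of the trees $Q$.

Call a node $U$ in the recursion for $Q$ \emph{bad} if some $Z'\subseteq U$ satisfies $Z'\cap T=Y$ and $h'(Z')<\lmax(Y)$. The first node is bad. Let $U$ be a deepest bad node, with witness $Z'$, and let $y$ be the vertex chosen at $U$.

Suppose that $y\in Y$. Let $v\in Y$ have maximum demand, and consider the sequence for $y$ in which $v$ occurs. The set $Y$ meets this sequence in a prefix, so $\varphi(Z')\ge\ell(v)$. The test of type~(a) gives $h'(Z')\ge\ell(v)=\lmax(Y)$, a contradiction.

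Suppose that $y\notin Y$. Since $Q[Y]$ is connected, $Y\subseteq P_i$ for some $i$. Then $Z'\setminus U_i\subseteq U\setminus(U_i\cup T)$, so the test of type~(b) gives $h'(Z'\cup U_i)\ge h'(U_i)$. By~\eqref{eq:sub}, $h'(Z'\cap U_i)\le h'(Z')$. Since $Z'\cap U_i\cap T=Y$, the node $U_i$ is bad. This contradicts the choice of $U$.
\end{proof}

\subsection{The Algorithm}

\ThmPolylog*

\begin{proof}
Fix a state $\sigma=(X,x,b)$, and enumerate all possible lists of children $(X_j,x_j,b_j)$. A list is determined by specifying, for every vertex $v$, the vertex $x_j$ of the child that contains $v$ (if there is one) and the value $b_j(v)$. So there are $(nr)^{\cO(n)}$ lists. For each of them we find a cheapest set $M$ satisfying (S1) and (S2), as follows.

Let $N$ and $\ell$ be the vertex set and the demands of the contracted graph in (S2). Let $e_1,\dots,e_m$ be the edges of $E[X]$ that lie in no $E[X_j]$. We view sets of these edges, and of boundary edges, as multigraphs on $N$. There are at most $r\binom n2+r\le\Lambda$ such edges. The \emph{degree vector} of an edge set lists its degrees at the original vertices of $\bigcup_jX_j$.

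Put $\cF_0=\{\emptyset\}$. For $i=1,\dots,m$, the \emph{candidates} are the sets $A$ and $A\cup\{e_i\}$ with $A\in\cF_{i-1}$. For every degree vector with entries below $r$ and every certificate, we put in $\cF_i$ one cheapest candidate that has this degree vector and satisfies this certificate, if there is one. Finally, we return a cheapest member of $\cF_m$ that satisfies (S1) and (S2).

Suppose that some set satisfies (S1) and (S2), and call the cheapest such sets \emph{optimal}. We claim that for every $i$ some optimal $M$ has $M\cap\{e_1,\dots,e_i\}\in\cF_i$. This is clear for $i=0$. Let $M$ have this property for $i-1$. Then $A=M\cap\{e_1,\dots,e_i\}$ is a candidate in step $i$, and by (S1) its degree vector has entries below $r$. Let $B$ consist of $M\setminus A$ and the boundary edges. By (S2), $A+B$ is $\ell$-connected, so Lemma~\ref{lem:cert} gives a certificate for $A$ and $B$.

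The family $\cF_i$ contains a set $A'\subseteq\{e_1,\dots,e_i\}$ that satisfies this certificate, has the same degree vector as $A$, and costs no more than $A$. The set $M'=A'\cup(M\setminus A)$ satisfies (S1) because the degree vectors agree, and it satisfies (S2) by Lemma~\ref{lem:cert}. So $M'$ is optimal and has the property for $i$. The case $i=m$ shows that we return an optimal set.

By~\eqref{eq:number}, $|\cF_i|\le r^n\Phi$. Each step compares every candidate with every certificate, at a cost of $\cO^*(2^n)$ per pair. There are at most $\Lambda$ steps for each of the $(nr)^{\cO(n)}$ combinations of a state and a list. The total time is $\cO^*((nr)^{\cO(n)}\Phi^2)$, which is the stated bound.
\end{proof}

\section{Conclusions}\label{sec:conc}

We showed that \SND{} with arbitrary requirements can be solved in time $\cO^*(2^{\cO(n\cdot\min\{r,\,\log^4(nr)\})})$. We do not claim that either bound is optimal. In particular, we do not know whether the problem on simple graphs can be solved in time $\cO^*(2^{\cO(n\log n)})$, or even $\cO^*(2^{\cO(n)})$, independently of $r$. Both algorithms also use exponential space.

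Our recurrence depends on Gomory--Hu cut trees, which need not exist for digraphs or for vertex cuts. It would be interesting to know whether the directed and vertex-connectivity versions of the general problem admit algorithms with a near-linear exponent.

\end{document}
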